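\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\begin{frontmatter}

\title{Quantum no-key communication with BB84 states and an identification key that survives failed sessions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum no-key (QNK) protocol needs a preshared identification key to resist the man-in-the-middle attack. We construct a protocol in which a fixed key stays $\varepsilon$-secure through $S$ rejected sessions, against an adversary with unlimited computing power and quantum memory. The key has $O(\log(S/\varepsilon))$ bits, plus terms logarithmic in the message length and doubly logarithmic in the total number of sessions, and $\log(S/\varepsilon)-1$ bits are necessary. Identification uses one transmission of random BB84 states over a lossy channel, followed by classical messages only. It needs no entanglement and no quantum memory. The price is a number of classical passes slightly more than linear in $S$.
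\end{abstract}

\end{frontmatter}

\section{Introduction}
Shamir's no-key protocol \cite{Menezes97} protects a message with locally chosen keys only. Its quantum forms \cite{Yang02,Kak06} aim to remove the computational assumption, but they remain open to the man-in-the-middle (MIM) attack. Yang, Liang, Li, Hu and Wu \cite{Yang11} gave a framework of quantum no-key (QNK) protocols, including single-photon ones, in which a preshared key serves for personal identification. They asked how the security of such protocols should be defined, and whether the identification key can be reused. A later paper \cite{Yang13} argues for reuse from the fact that each transmitted state, taken alone, is maximally mixed. This does not bound what an adversary learns by interacting with the parties.

The hard case is a session that fails. In quantum key distribution \cite{BB84} the same difficulty is known as key exhaustion. Wegman--Carter authentication \cite{WC81} consumes fresh key bits in every session, and a failed session produces none to replace them. Recent work halves this consumption \cite{DeLazzari26}. Key recycling \cite{BBB14,DPS05,FS17,Portmann17} reuses the key after acceptance, but part of it must be refreshed after rejection. With these schemes, the initial key needed to survive $S$ rejections grows linearly with $S$. The closest earlier result is that of Damg{\aa}rd, Fehr, Salvail and Schaffner \cite{DFSS14}, who use BB84 states to obtain a key that can be reused after failures, assuming that the adversary's quantum memory is bounded. Other solutions make computational assumptions \cite{Price20,CKV19}. Without such assumptions, password-based protocols that are secure in the usual simulation sense do not exist \cite{Lo97,BCS12,CKV19}, and neither does reusable identification over classical channels alone \cite{QZ26}.

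Here we show that ordinary BB84 raw data suffice for a key of length logarithmic in $S$, with no restriction on the adversary. Only the classical post-processing has to change. The new ingredient is a protocol in which each party checks that the other has erased the information that would reveal its secret.

Several ideas come from earlier work. Erasure by measurement in the conjugate basis is the idea of certified deletion \cite{BI20}. Hidden tests appear in cheat-sensitive protocols \cite{ATVY00,HK04} and in quantum private queries \cite{GLM08}. A secret decisive round is used for partial fairness in \cite{GK10}. Binding a protocol to the transcript of an unauthenticated first stage is the split authentication of \cite{BCLPR05}, used for quantum key exchange in \cite{CKV19}.

In Section~\ref{sec:ess} we define security and prepare the tools. Section~\ref{sec:cmp} gives the comparison protocol, and Section~\ref{sec:reuse} shows that it can be repeated under a short key. The complete protocol and the main result, Theorem 3, are in Section~\ref{sec:full}.

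\section{Essentials of identification with a reusable key}\label{sec:ess}
Logarithms are to base 2, and $D(\rho,\rho')=\frac12\|\rho-\rho'\|_1$. The two BB84 bases are denoted by $Z$ and $X$.

\subsection{Definition of security}
Alice and Bob share a uniformly random $k$-bit key $K$, and keep nothing else between sessions. A \emph{session} is one run of the protocol by one party. It ends in rejection, or in acceptance with an $\ell$-bit session key. Each party has at most one session open at a time.

Eve has unlimited computing power and quantum memory, and starts with no information on $K$. She controls both the quantum and the classical channel, decides when sessions are opened, and can make a session reject by a time-out. She is told every decision and every session key as soon as it is output, which accounts for any later use of the session keys. At most $Q$ sessions are opened, and none is opened after $S$ sessions have been rejected.

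In the \emph{ideal experiment}, Eve talks to a simulator instead. The simulator may declare an open session of Alice and an open session of Bob to be \emph{partners}, each session at most once. A trusted party then draws a uniformly random session key for the pair and hides it from the simulator. The simulator chooses when and how each session ends. However, only a session with a partner may accept, and the trusted party then outputs the key of the pair.

{\bf Definition 1:} A protocol is \emph{$(Q,S,\varepsilon)$-secure} if there is a simulator for which no Eve distinguishes the real experiment from the ideal one with advantage greater than $\varepsilon$. We also require that in an undisturbed run both parties accept with the same key, with probability at least $1-\varepsilon$.

{\bf Proposition 1:} If $Q\ge S$ and $\varepsilon<1/2$, every $(Q,S,\varepsilon)$-secure protocol has $k\ge\log(S/\varepsilon)-1$.

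{\bf Proof:} Eve opens no session of Alice. She plays Alice's role against Bob with $\min(S,2^k)$ distinct random keys in turn. In the ideal experiment Bob never accepts. Hence $\varepsilon\ge(1-\varepsilon)\min(1,S2^{-k})$, which gives $2^k\ge S/(2\varepsilon)$.~$\Box$

\subsection{Some basic results}
The first two lemmas are quoted from the literature.

{\bf Lemma 1} (monogamy of entanglement \cite{TFKW13}){\bf :} Take any joint state of $m$ qubits and two further systems. The qubits are measured in uniformly random bases $\theta\in\{X,Z\}^m$, and $\theta$ is given to the holders of the two systems, who cannot communicate. The probability that both guess the outcome is at most $(\frac12+\frac1{2\sqrt2})^m\le2^{-m/5}$.

{\bf Lemma 2} (leftover hashing \cite{TSSR11,KRS09}){\bf :} Let $\rho_{xE}$ have trace at most 1, where $x$ is classical and can be guessed from $E$ with probability at most $p$. Let $f$ be an independent two-universal hash function with $n$ output bits. Then
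$$D\big(\rho_{f(x)fE},\,2^{-n}I\otimes\rho_{fE}\big)\le\tfrac12\sqrt{2^np}.$$

The next lemma is a standard construction in the manner of \cite{WC81}. We identify $\{0,1\}^\nu$ with $[N]=\{1,\dots,N\}$, where $N=2^\nu$.

{\bf Lemma 3:} There is a family $H_K:\{0,1\}^L\to[N]$, with a key of $3\nu+2\lceil\log L\rceil$ bits, such that each $H_K(\sigma)$ is uniform and, for $\sigma\ne\sigma'$,
$$\Pr[H_K(\sigma)=p,\ H_K(\sigma')=p']\le2/N^2,\quad\forall p,p'.$$

{\bf Proof:} Let $K=(\xi,\alpha,\beta)$, with $\xi,\alpha\in GF(2^{\nu+\lceil\log L\rceil})$ and $\beta\in\{0,1\}^\nu$. Let $P_\sigma$ be the polynomial whose coefficients are the bits of $\sigma$. Define $H_K(\sigma)$ as the first $\nu$ bits of $\alpha P_\sigma(\xi)$, added to $\beta$. It is uniform and independent of $(\xi,\alpha)$. We have $P_\sigma(\xi)=P_{\sigma'}(\xi)$ with probability at most $1/N$, and otherwise $H_K(\sigma)\oplus H_K(\sigma')$ is uniform.~$\Box$

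{\bf Lemma 4:} Let $T\subseteq[N]$ contain each element independently with probability $\tau$. Let $F\subseteq T$ be a random subset, correlated with $T$ in any way. Then for every integer $h\ge0$,
$$\frac1N\sum_{i=1}^N\Pr\big[i\in F,\ |F|\le h+1\ \big|\ i\in T\big]\le\frac{h+1}{\tau N}.$$

{\bf Proof:} The sum equals $\tau^{-1}\E\big[|F|\cdot\mathbf 1_{|F|\le h+1}\big]\le(h+1)/\tau$.~$\Box$

\subsection{The quantum stage}\label{sec:slots}
At the beginning of a session, Alice sends pulses in independent, uniformly random BB84 states. Bob measures each pulse on arrival in a uniformly random basis. This stage does not depend on $K$, and it is the only quantum part of the identification.

We assume that pulses are single qubits and that detection does not depend on Bob's basis. The undisturbed channel delivers each pulse independently with probability $\kappa>0$ and causes no errors. Errors are treated in Section~\ref{sec:noise}.

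The pulses are divided into groups of $W$, called \emph{slots}. Each slot is used at most once, as follows:
\begin{enumerate}
\item Alice decides which basis she wants, and announces the list of pulses in the slot that she prepared in this basis.
\item Bob decides which basis he wants, and announces the first listed pulse that he detected and measured in this basis. He rejects if there is none. Alice rejects if the announced pulse is not on her list.
\item Each party takes its bit for that pulse as its \emph{value} for the slot, and erases the rest of the slot.
\end{enumerate}
In an undisturbed run, a slot fails with probability at most $\exp(-\kappa W/4)$.

{\bf Lemma 5:} Every attack can be reproduced in the following model. When a party receives the other side's announcement for a slot, the adversary hands it a qubit of her choice. The party obtains its value by measuring this qubit in the wanted basis, at any time before the value is used.

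{\bf Proof:} As in \cite{BBM92}, Alice may prepare a pulse by measuring half of an EPR pair. The measurements of both parties may be deferred until the slot is used. The basis of each pulse is uniform and unused until then, so it may be drawn as the wanted basis plus a uniform coin. The announcements depend only on these coins, the detection events and the received list. The qubits that are not selected are in effect traced out. So the adversary can hold all the qubits, toss the coins, compute the announcements herself, and hand over the selected qubit. A failed slot becomes a time-out.~$\Box$

All security proofs below are carried out in this model.

\section{Protocol for comparing two secret positions}\label{sec:cmp}
\subsection{Description of the protocol}
Fix integers $r,h\ge1$. Let $N$ be the smallest power of 4 with $N\ge256(h+1)^2r^8$, and put
\begin{equation}\label{eq:eta}
\tau=\frac1{\sqrt N},\qquad \eta=\sqrt{\frac{h+1}{\tau N}}\le\frac1{4r^2}.
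\end{equation}

Alice holds a position $a\in[N]$ and Bob holds a position $b\in[N]$. Bob secretly chooses $j^*\in[r]$ uniformly. There are $r$ rounds, each using $N$ new slots. Round $j$ is as follows:
\begin{enumerate}
\item Alice chooses a set $T\subseteq[N]$ containing each slot independently with probability $\tau$. She uses basis $X$ on $T\setminus\{a\}$ and $Z$ elsewhere. Her values are $x_i$.
\item Bob chooses a set $U\subseteq[N]$ in the same way. He uses basis $Z$ on $U$, and also on $b$ if $j=j^*$. He uses $X$ elsewhere. His values are $y_i$. He sends $c_i=y_i$ for each of his $X$ slots, and a fresh random bit $c_i$ for each of his $Z$ slots.
\item Alice rejects if $c_i\ne x_i$ for more than $h$ slots in $T\setminus\{a\}$. Otherwise she sends a fresh random bit $d_i$ for each $i\in T\setminus\{a\}$, the bit $d_a=x_a\oplus1$, and $d_i=x_i$ for the remaining slots.
\item Bob rejects if $d_i\ne y_i$ for more than $h$ slots in $U$. Otherwise the round is \emph{passed}.
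\end{enumerate}
After passing round $r$, Bob accepts if $d_b\ne y_b$ held in round $j^*$, and in that case he sends $b$. Alice accepts if she receives $a$. When the slot announcements are sent together with these messages, the protocol has $2r+2$ passes.

{\bf Remark 1:} To find $a$, Eve has to measure many of Alice's slots in basis $Z$, and then she fails the test in step 3. To find $b$, she has to check many of the bits $c_i$, and then she fails the test in step 4. In the second case she learns something before she is caught, but only if she has chosen round $j^*$.

{\bf Proposition 2:} In an undisturbed run with $a=b$ and no failed slot, both parties accept with probability at least $1-r/h!$.

{\bf Proof:} The errors counted by Alice lie in $T\cap U$, and those counted by Bob lie in $(T\cap U)\cup\{a\}$. So a round is passed if $|T\cap U|<h$. The opposite event has probability at most $\binom Nh\tau^{2h}\le1/h!$. In round $j^*$ both parties use $Z$ on slot $b$, so $d_b=y_b\oplus1$.~$\Box$

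\subsection{Security of the positions}
{\bf Theorem 1:} For each of the two parties there is a \emph{dummy} party, which has no position and never accepts, with the following property. Let any adversary, initially independent of the position $p$, interact with the party. Let $\rho_p$ be her final state, including the party's decision, and let $\rho_\emptyset$ be her final state with the dummy. Then, for uniform $p$,
$$\E_p\,D(\rho_p,\rho_\emptyset)\le2/r.$$

{\bf Proof:} We purify the interaction. Random choices become superpositions, and the party keeps a private copy of every classical message. Private registers are traced out at the end.

\emph{(a) Alice.} The dummy uses $X$ on all of $T$, counts the errors on all of $T$, flips no bit, and rejects at the end.

Consider a round in which Alice has received her $N$ qubits and the string $c$. Let her first apply the Pauli operator $Z^{c_i}$ to qubit $i$. This does not affect a $Z$ measurement, and it turns the outcome of an $X$ measurement into $e_i=x_i\oplus c_i$. Write $|e_i\rangle$ for the $X$-basis states, and identify $e$ with the set $\{i:e_i=1\}$.

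Step 3 can be carried out as follows. Alice records whether the number of tested slots in $e$ exceeds $h$. If it does, she rejects and leaves the qubits untouched. Otherwise she applies one of three isometries to each slot:
\begin{align*}
X\text{ slot:}\quad&|e_i\rangle\mapsto\tfrac1{\sqrt2}\textstyle\sum_{d_i}|d_i\rangle|d_i\rangle|e_i\rangle,\\
Z\text{ slot:}\quad&|e_i\rangle\mapsto\tfrac1{\sqrt2}\textstyle\sum_{d_i}(-1)^{d_ie_i}|d_i\rangle|d_i\rangle|0\rangle,\\
\text{flipped slot:}\quad&|e_i\rangle\mapsto\tfrac1{\sqrt2}\textstyle\sum_{d_i}(-1)^{(d_i\oplus1)e_i}|d_i\rangle|d_i\rangle|0\rangle.
\end{align*}
The first register is sent and the other two are private. The three maps agree when $e_i=0$.

Let $\Pi_a$ project onto the pairs $(T,e)$ with $a\in e$ and $|(T\setminus\{a\})\cap e|\le h$. The real and dummy isometries agree on the kernel of $\Pi_a$. Indeed, if $|(T\setminus\{a\})\cap e|>h$ then both reject, and if $a\notin e$ then both the counts and the slot maps coincide.

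Let $\psi_j$ be the part of the \emph{dummy} run that reaches step 3 of round $j$. It does not depend on $a$, and in it $T$ is independent of $e$. Lemma 4 with $F=T\cap e$ gives $\E_a\|\Pi_a\psi_j\|^2\le\eta^2$. In the final step, the two parties differ only when the received value equals $a$. This component has average squared norm at most $1/N\le\eta^2$.

We now replace the real steps by dummy steps one at a time, from the first to the last, as in \cite{BBBV97}. Each replacement changes the final vector by at most twice the norm of the component just estimated. Trace distance is at most Euclidean distance, so
$$\E_aD(\rho_a,\rho_\emptyset)\le2(r+1)\eta\le1/r.$$

\emph{(b) Bob.} The dummy chooses $j^*$ but does not use it. He uses $Z$ on $U$ only, and rejects at the end.

Let $G$ be the event that round $j^*$ is reached but not passed. The dummy's run is independent of $j^*$ and at most one round is failed, so $\Pr_\emptyset[G]\le1/r$. Let $\varphi_b$ and $\varphi_\emptyset$ be the components of the two final vectors outside $G$. They coincide on runs that end before round $j^*$.

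Fix $j^*$ and the set $U$ of that round. In step 2, a $Z$ slot is described by
$$|z\rangle\mapsto\tfrac1{\sqrt2}\textstyle\sum_{c_i}(-1)^{c_iz}|c_i\rangle|c_i\rangle|z\rangle,$$
where $|z\rangle$ is a $Z$-basis state. The phase is harmless, because both $c_i$ and $z$ are recorded privately. An $X$ slot is described by the same map, followed by $\langle0|+\langle1|$ on the last qubit.

When $d$ arrives, let Bob add $d_b$ to the last qubit of slot $b$, so that it holds $y_b\oplus d_b$. Write the part of the real state that passes round $j^*$ as $\Psi_0|0\rangle+\Psi_1|1\rangle$, displaying this qubit. If $b\in U$, the dummy has the same state. If $b\notin U$, the test does not involve this qubit, and $\langle0|+\langle1|$ is invariant under a bit flip. So the dummy has the state $\Psi_0+\Psi_1$, to which we attach a private qubit $|0\rangle$.

The later rounds are identical, and the real Bob rejects at the end when the displayed qubit is $0$. Thus $\Psi_0$ contributes equally to both final vectors, and they differ by at most $2\|\Psi_1\|$. Summing the squares over $j^*$ and $U$ gives
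\begin{equation}\label{eq:qb}
\|\varphi_b-\varphi_\emptyset\|^2\le4q_b,
\end{equation}
where $q_b$ is the probability that the real Bob passes round $j^*$ with $d_b\ne y_b$.

The set $U\cup\{b\}$ is distributed as $U$ conditioned on $b\in U$. Let $F$ be the set of errors that the dummy finds in round $j^*$, taken to be empty if he does not reach that test. Then
$$q_b\le\Pr\nolimits_\emptyset\big[b\in F,\ |F|\le h+1\ \big|\ b\in U\big],$$
and Lemma 4 gives $\E_bq_b\le\eta^2$.

Finally, $\Pr_b[G]=1-\|\varphi_b\|^2\le\Pr_\emptyset[G]+2\|\varphi_b-\varphi_\emptyset\|$. The event $G$ is recorded in Bob's private registers, so
$$D(\rho_b,\rho_\emptyset)\le\|\varphi_b-\varphi_\emptyset\|+\tfrac12\big(\Pr\nolimits_b[G]+\Pr\nolimits_\emptyset[G]\big)\le2\|\varphi_b-\varphi_\emptyset\|+\frac1r.$$
By (\ref{eq:qb}) and (\ref{eq:eta}), the average over $b$ is at most $4\eta+1/r\le2/r$.~$\Box$

\section{Reuse of the identification key}\label{sec:reuse}
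\subsection{Sessions with distinct labels}
Consider the following \emph{labelled experiment}. Eve opens at most $n$ comparison sessions, with at most one open for each party at a time. For each session she supplies an offset $o\in\{0,1\}^\nu$ and a label $\sigma\in\{0,1\}^L$ that differs from all earlier labels. The party uses the position $H_K(\sigma)\oplus o$, with $H_K$ from Lemma 3.

The key is much shorter than the list of all positions, so the positions are far from independent. The next theorem shows that this does not matter.

{\bf Theorem 2:} In the labelled experiment, the probability that some session accepts is at most $18n/r$.

{\bf Proof:} Put $\delta=2/r$. We stop at the first acceptance, and may assume that otherwise every session is eventually closed. A \emph{history} $\omega$ lists the openings (party, label, offset) and the closings (with their decisions) up to some closing. Let $\omega^-$ be its part up to the previous closing, which may be empty.

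Between $\omega^-$ and $\omega$ at most two sessions are active. One closes, and has position $p'$. The other, if it exists, stays open and has position $p$. So this part of the experiment is a completely positive map $\Phi_\omega(p,p')$ on Eve's system and the memory of the open sessions. For fixed $K$ and $\omega^-$, the sum of these maps over $\omega$ does not increase the trace.

Let $R_\omega$ be the unnormalized state after $\omega$, for a given $K$. Consider also a second experiment, in which all positions are independent and uniform. Let $A_\omega(p)$ be its state after $\omega$, averaged over the positions of the closed sessions. Then
$$A_\omega(p)=\E_{p'}B_\omega(p,p'),\qquad B_\omega(p,p')=\Phi_\omega(p,p')A_{\omega^-},$$
where $A_{\omega^-}$ is evaluated at the position of the session, if any, that is open after $\omega^-$. Define
$$\Gamma_\omega=\E_K\|R_\omega-A_\omega(p)\|_1,\qquad\Delta_\omega=\E_{p,p'}\|B_\omega(p,p')-A_\omega(p)\|_1.$$
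In $\Gamma_\omega$ the position is computed from $K$. In $\Delta_\omega$ the positions are independent and uniform.

We have $R_\omega-A_\omega=\Phi_\omega(R_{\omega^-}-A_{\omega^-})+(B_\omega-A_\omega)$. The last term depends on only two positions, whose labels are distinct and fixed by $\omega$. By Lemma 3, its norm averaged over $K$ is at most $2\Delta_\omega$. Hence, for every history $\omega_0$,
$$\sum_{\omega:\,\omega^-=\omega_0}\Gamma_\omega\le\Gamma_{\omega_0}+2\sum_{\omega:\,\omega^-=\omega_0}\Delta_\omega.$$
The empty history has $\Gamma=0$, and an accepting history has no extension. Summing over the tree of histories gives
\begin{equation}\label{eq:tree}
\sum_{\omega\ \mathrm{accepting}}\Gamma_\omega\le2\sum_\omega\Delta_\omega.
\end{equation}

Fix $i\le n$, and consider the following adversary against the $i$-th opened session alone. She runs Eve and simulates all other sessions with independent uniform positions. She stops when the $i$-th session closes, keeping $\omega$, $p$, Eve's system and the memory of the open session. Let $\rho_{p'}$ be her final state. The operators $B_\omega(p,p')$, for histories that end with this closing, are orthogonal blocks of $\rho_{p'}$, weighted by the probability of $p$. By Theorem 1, the sum of the corresponding $\Delta_\omega$ is at most
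$$\E_{p'}\|\rho_{p'}-\E_{p''}\rho_{p''}\|_1\le2\,\E_{p'}\|\rho_{p'}-\rho_\emptyset\|_1\le4\delta.$$
So the right side of (\ref{eq:tree}) is at most $8n\delta$.

A single position computed from $K$ is uniform. Therefore the sum of $\E_K\mathrm{tr}A_\omega(p)$ over accepting $\omega$ is the probability of acceptance in the second experiment. This is at most $n\delta$ by Theorem 1, since a dummy never accepts. The total is $9n\delta=18n/r$.~$\Box$

\subsection{Reducing the error}
Now let the key consist of $t$ independent parts $K_1,\dots,K_t$, and let Eve supply offsets $o_1,\dots,o_t$ with each label. A session runs $t$ comparisons in order, called \emph{levels}. Level $i$ uses the position $H_{K_i}(\sigma)\oplus o_i$, and is started only if level $i-1$ has accepted. The session accepts if level $t$ accepts.

{\bf Proposition 3:} With $t$ levels, the probability that some session accepts is at most $(18n/r)^t$.

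{\bf Proof:} Let $C_i$ be the event that level $i$ accepts in some session, and let $C_0$ be the sure event. Then $C_i\subseteq C_{i-1}$. The part $K_i$ is unused until the first moment at which $C_{i-1}$ occurs. Conditioned on that moment, it is therefore uniform and independent of the whole state. From then on, Eve and the other levels together form an adversary in the labelled experiment for $K_i$. Theorem 2 gives $\Pr[C_i\,|\,C_{i-1}]\le18n/r$.~$\Box$

\section{QNK protocol with personal identification}\label{sec:full}
Two honest sessions with the same label have the same positions, and Eve can learn these positions by standing between the parties. We therefore begin with a keyless stage. It ensures that either the labels differ, or the offsets are secret.

\subsection{The keyless stage}\label{sec:keyless}
Let $\lambda$ be a security parameter. A \emph{nonce} is a fresh random element of $GF(2^\lambda)$. Put
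$$n_0=3\lambda+t\nu+\ell,\qquad m=5(n_0+2\lambda).$$
For $f,x\in GF(2^m)$, let $f(x)$ be the first $n_0$ bits of the product $fx$. This family is two-universal, and so is its restriction to the first $\lambda$ bits. The stage is an unauthenticated run of BB84:
\begin{enumerate}
\item Alice chooses uniform bases $\theta$ for $4m$ slots and announces her lists.
\item Bob chooses uniform bases $\theta'$, and sends his selections and a nonce $u_1$. The values of Alice and Bob are $x$ and $y$.
\item Alice sends $\theta$ and a nonce $u_2$.
\item Bob takes the set $J$ of the first $m$ slots in which $\theta$ and $\theta'$ agree, and rejects if there are fewer. He chooses $f$ uniformly and writes $f(y_J)=(g,s)$, where $g$ has $\lambda$ bits. He sends $\theta'$, $f$, $g$ and a nonce $u_3$.
\item Alice finds $J$ in the same way, and rejects unless $f(x_J)$ begins with $g$. The remaining bits are her string $s$. Each party splits its string as $s=(s_0,s_1,s_2,o_1,\dots,o_t)$, with $s_0\in\{0,1\}^\ell$, $s_1,s_2\in GF(2^\lambda)$ and $o_i\in\{0,1\}^\nu$. Alice sends a nonce $u_4$ and the tag $s_1u_4+s_2$. Bob rejects if the tag is wrong.
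\end{enumerate}
The label of a session is $\sigma=(u_1,\theta,u_2,\theta',f,g,u_3,u_4)$, as seen by that session. It has $L=9m+5\lambda$ bits.

Two sessions become \emph{partners} at the moment Alice passes her check in step 5, provided that two conditions hold. First, each of $u_1$, $(\theta,u_2)$ and $(\theta',f,g,u_3)$ was received unchanged after it was sent. Second, Bob is still waiting for the message of step 5. A session has at most one partner, and whether it has one is settled by the time it completes this stage.

In the \emph{modified experiment}, when two sessions become partners, their strings $s$ are overwritten by one fresh uniform string.

{\bf Lemma 6:} Eve distinguishes the real experiment from the modified one with advantage at most $2Q2^{-\lambda}$.

{\bf Proof:} We modify Alice's sessions one at a time. The change in one session matters only if it gets a partner. That partner must be the session of Bob that is waiting for $\theta$ when Alice receives $u_1$. At this moment, in the model of Lemma 5, both parties hold their $4m$ qubits, and $\theta,\theta'$ have not been used. Let $E$ denote all other systems, including $K$.

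Fix the set of slots in which $\theta$ and $\theta'$ agree, and suppose it has at least $m$ elements. Then $J$ is fixed, $\theta_J$ is uniform, and Bob measures the slots of $J$ in the bases $\theta_J$. By Lemma 1, the probability that $x_J=y_J$ and that $x_J$ is guessed from $(E,\theta,\theta')$ is at most $2^{-m/5}$. Apply Lemma 2 to the unnormalized state on the event $x_J=y_J$. It shows that $(g,s)$ is within $\frac122^{-\lambda}$ of being uniform and independent of $(E,\theta,\theta',f)$.

On this event, the steps that make the sessions partners depend on $x$ and $y$ only through $g$, since Alice's check passes automatically. Overwriting $s$ therefore changes the state by at most $2^{-\lambda}$. On the event $x_J\ne y_J$, the sessions become partners with probability at most $2^{-\lambda}$, because $f$ is independent of $x_J$ and $y_J$. The strings $x$ and $y$ are not used afterwards.~$\Box$

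{\bf Lemma 7:} In the modified experiment, the following hold except with probability $9Q^22^{-\lambda}$.
\begin{enumerate}
\item[(a)] Partners that both complete the keyless stage have the same label.
\item[(b)] Sessions without a partner that complete the keyless stage have pairwise distinct labels.
\end{enumerate}

{\bf Proof:} The labels of partners can differ only in $u_4$. Since $s_1,s_2$ are uniform, a changed $u_4$ passes Bob's check with probability $2^{-\lambda}$. So (a) fails with probability at most $Q2^{-\lambda}$.

At most $2Q$ nonces are drawn, and at most $4Q$ nonce values are sent or received. Except with probability $8Q^22^{-\lambda}$, every nonce differs from all values sent or received before it was drawn. In that case two sessions of Alice differ in $u_2$, and two sessions of Bob differ in $u_1$. Suppose a session of Alice and a session of Bob have the same label. Then each of the four nonces was drawn before it was received. In particular, Bob was still waiting when Alice drew $u_4$, so the sessions are partners.~$\Box$

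\subsection{The complete protocol}
A session proceeds as follows:
\begin{enumerate}
\item The parties run the quantum stage of Section~\ref{sec:slots}, with $4m+trN$ slots.
\item They run the keyless stage, and each obtains $\sigma$, $o_1,\dots,o_t$ and $s_0$.
\item They run $t$ levels of comparison, with positions $H_{K_i}(\sigma)\oplus o_i$.
\item A party that accepts level $t$ accepts the session and outputs $s_0$.
\end{enumerate}

{\bf Theorem 3:} Let $Q,S,\ell\ge1$ and $M\ge2$ be integers, let $0<\varepsilon<1/2$, and put
$$\Lambda=\ell+\log\frac Q\varepsilon,\qquad t=\left\lceil\frac{\log(2/\varepsilon)}{\log M}\right\rceil.$$
The parameters can be chosen so that the protocol is $(Q,S,\varepsilon)$-secure with a key of $O(t\log(MS\Lambda))$ bits. A session uses $O(tMS)$ classical passes and $\kappa^{-1}\mathrm{poly}(M,S,\Lambda)$ BB84 pulses.

{\bf Proof:} Choose
$$r=36MS,\qquad h=\left\lceil\log\frac{4tr}\varepsilon\right\rceil+1,\qquad\lambda=\left\lceil\log\frac{22Q^2}\varepsilon\right\rceil,$$
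and $W=\lceil4\kappa^{-1}\ln(4(4m+trN)/\varepsilon)\rceil$. Both $\nu$ and $\log L$ are $O(\log(MS\Lambda))$. The key has $t(3\nu+2\lceil\log L\rceil)$ bits, and there are at most $5+t(2r+2)$ classical passes. This gives the stated costs.

An undisturbed run can fail in three ways. Some slot fails with probability at most $\varepsilon/4$. Fewer than $m$ bases agree with probability at most $\exp(-m/2)\le\varepsilon/4$, by Hoeffding's inequality. Some comparison fails with probability at most $tr/h!\le\varepsilon/4$, by Proposition 2.

The simulator runs the modified experiment with a key of its own, and declares partners as in Section~\ref{sec:keyless}. For partners, $s_0$ is uniform and is used only as the output, so the trusted party can draw it. If a session without a partner is about to accept, the simulator makes it reject. The ideal and modified experiments thus differ only when such a session accepts.

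We bound the probability that this happens while (a) and (b) of Lemma 7 still hold. Partners have the same label and the same uniform offsets, and these offsets are used nowhere else. Their common positions are therefore uniform and independent of $K$, and can be drawn without $K$.

Now construct an adversary for Proposition 3. She simulates Eve, the keyless stages and all sessions that have partners. When a session without a partner completes the keyless stage, she opens a labelled session with its label and offsets. She halts at the first acceptance of such a session, or as soon as (a) or (b) fails. Until then, all closed labelled sessions have been rejected. When the last session is opened, at most $S-1$ have been rejected and at most two are open. So she opens $n\le S+1\le2S$ labelled sessions, and one of them accepts with probability at most $(36S/r)^t=M^{-t}\le\varepsilon/2$.

By Lemmas 6 and 7, the total advantage is at most
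$$2Q2^{-\lambda}+9Q^22^{-\lambda}+\varepsilon/2\le\varepsilon.\quad\Box$$

{\bf Corollary 1:} For every fixed $0<\gamma\le1$, there is a $(Q,S,\varepsilon)$-secure protocol of the above form with $O((S\Lambda)^{1+\gamma})$ classical passes and a key of
$$k=O\big(\log(S/\varepsilon)+\log\Lambda\big)$$
bits. If $Q\ge S$, and $\ell$ and $\log Q$ are at most polynomial in $S/\varepsilon$, this key length is optimal up to a constant factor among all protocols.

{\bf Proof:} Take $M=\lceil(S\Lambda)^\gamma\rceil$. Then $\log(MS\Lambda)\le(1+1/\gamma)\log M$ and $t\log M\le\log(2/\varepsilon)+\log M$. Optimality follows from Proposition 1.~$\Box$

{\bf Remark 2:} The choice $M=2$ gives $O(S\log(1/\varepsilon))$ passes and a key of $O(\log(1/\varepsilon)\log(S\Lambda))$ bits.

\subsection{Transmission of classical and quantum messages}
After accepting, Alice uses $s_0$ to protect her message. A classical message is sent with a one-time pad and a Wegman--Carter tag \cite{WC81}. A quantum message is sent with the authentication code of \cite{Barnum02}, which also encrypts, and whose composable security is proved in \cite{Portmann17}. For a message of $n$ bits or qubits and an error $\varepsilon'$ per message, $\ell=O(n+\log(1/\varepsilon'))$ suffices. Definition 1 is a simulation-based definition, so the errors add.

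As in the no-key idea, the message is protected by randomness generated within the session. The preshared key is used only for identification, and it is never changed.

\subsection{Protocol for a noisy channel}\label{sec:noise}
{\bf Proposition 4:} There is a constant $\mu>0$ with the following property. Suppose the undisturbed channel loses or corrupts each qubit independently with probability at most $\mu$. Then Theorem 3 holds, with $\kappa=1$, if each pulse is replaced by an encoded BB84 state of $O(\log(MS\Lambda/\varepsilon))$ qubits. Bob still measures single qubits on arrival.

{\bf Proof:} Use a CSS code with one logical qubit and distance linear in its length \cite{CS96}. Bob measures all qubits of a block in the same basis, uses random bits for lost qubits, and decodes classically. Take $\mu$ below half the relative distance. A block is then decoded wrongly with probability exponentially small in its length, so the stated length adds at most $\varepsilon/4$ to the honest failure probability.

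For security, Alice's encoding is an isometry that Eve could apply herself. As in \cite{SP00}, Bob's procedure is equivalent to replacing lost qubits by maximally mixed ones, measuring the syndromes, correcting, and measuring the logical qubit. Only the last step depends on his basis, and the others can be given to Eve. So every attack is also an attack on the unencoded protocol.~$\Box$

\section{Discussions}
The results do not contradict the impossibility theorems of \cite{Lo97,BCS12,CKV19}. Those theorems concern protocols that protect arbitrary inputs and allow a cheater essentially one guess. In Section~\ref{sec:cmp} a cheater can test about $\sqrt N$ positions in a round without being rejected. The protocol protects only a position that is uniform in a much larger set, and this is enough for identification. The theorem of \cite{QZ26} does not apply either, because new qubits are sent in every session, although they are not authenticated.

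Accepted sessions are almost free. Their number enters the key length only through $\log\log Q$. Rejected sessions are the ones that must be counted, and Proposition 1 shows that no finite key survives an unlimited number of them.

The protocol gives up the three-pass form of \cite{Yang11}. It is also far from practical, since $N$ grows as $r^8$ in our analysis. We have not optimized this exponent, and we do not claim that the number of passes is optimal. The proofs assume single-photon pulses and one open session per party.

Two questions remain open. The first is whether a constant error rate can be tolerated with unencoded BB84 states, as any constant loss is. The second is whether parties without quantum memory can use substantially fewer than $S$ passes with a key of polylogarithmic length.

\section{Conclusions}
We have given a simulation-based definition of security for QNK protocols with personal identification, and a protocol that satisfies it against an unrestricted man-in-the-middle. Its identification key survives a number of rejected sessions that is exponential in the key length, and this length is optimal up to a constant factor in the range stated in Corollary 1. The identification requires only BB84 raw data and classical post-processing.

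\end{document}
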